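\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Discrete spectra of open waveguides in periodic media:\\ a logarithmic law and an Efimov effect.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the eigenvalues created in a spectral gap of a doubly periodic elliptic system by a semi-infinite, bent or branching open waveguide. Under non-degeneracy conditions, the number of eigenvalues at distance more than $\ep$ from a band edge is $\kappa|\ln\ep|+O(1)$, where $\kappa$ is computed from the standing waves of the straight arms. Thus the eigenvalues accumulate at the edge if and only if $\kappa>0$. This case occurs: at every regular edge of multiplicity two of a real smooth periodic Schr\"odinger operator, an arbitrarily weak semi-infinite waveguide can trap infinitely many modes. The same law yields an Efimov effect for three particles on a one-dimensional lattice.

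\medskip

Keywords: open waveguide, periodic medium, trapped modes, band edge, Efimov effect

\medskip

MSC: 35P20, 35J10, 47A75, 78A50, 81Q10
\end{abstract}

\section{Introduction.}

\subsection{Preamble.}

A row of modified cells in a periodic material can guide waves whose frequencies lie in a stop band. In applications such open waveguides end, bend and branch, so that no periodicity remains. Cardone, Nazarov and Taskinen \cite{CNT} determined the essential spectrum of these structures for general elliptic systems, and they left the description of the discrete spectrum as an open question. Examples of trapped modes were later constructed in \cite{CDN}, and much is known about straight waveguides, see e.g. \cite{BHPW,HR}. To our knowledge it has remained unknown even whether the number of trapped modes in a gap is finite.

One expects that it is, because the arms are periodic and meet in a bounded region. We show that this expectation can fail, and we determine when it does. The main result, Theorem \ref{thMAIN} in Section \ref{s43}, is the formula
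\begin{equation}
N(\ep)=\kappa\,|\ln\ep|+O(1),\qquad\ep\to+0,\label{law}
\end{equation}
for the number of eigenvalues in a gap at distance more than $\ep$ from a band edge. The coefficient $\kappa\ge0$ is found from a system of ordinary differential equations on the circle. Since the remainder is bounded, (\ref{law}) contains a necessary and sufficient condition for finiteness. We discuss the consequences in Sections \ref{s14} and \ref{s15}, once the notation is in place.

\subsection{The periodic medium and its band edges.}\label{s12}

By a \emph{medium} we mean a Lipschitz domain $\Omega\subset\R^2$, possibly the whole plane, with a spectral problem
\begin{equation}
(A\mathcal D(\nabla)u,\mathcal D(\nabla)v)_\Omega+(Vu,v)_\Omega=\lambda(\varrho u,v)_\Omega\qquad\forall v\label{prob}
\end{equation}
posed in $H^1(\Omega)^n$ or in $H^1_0(\Omega)^n$. Here $\mathcal D(\nabla)$ is a matrix of first-order operators with constant coefficients for which Korn's inequality holds in $\Omega$. The Hermitian matrices $A,V$ and the scalar $\varrho$ are bounded and measurable, and $A,\varrho$ are uniformly positive. This covers the main setting of \cite{CNT}, in particular acoustics and elasticity in perforated planes. After a shift of $\lambda$, the self-adjoint operator of (\ref{prob}) is non-negative.

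Let $\A^0$ be the operator of a $\Z^2$-periodic medium and $\A^0(\eta)$ its Floquet fibres. Let $\lambda_*$ be the right end of a gap, possibly the semi-infinite one. Left ends are treated by writing $\lambda_*-\lambda$ for $\lambda-\lambda_*$ throughout. Suppose that $\lambda_*$ is attained at finitely many quasimomenta $\eta^j$. Let $E_j$ be the corresponding spaces of Bloch waves, with the $\varrho$-weighted scalar product over a cell, and put $E=\bigoplus E_j$.

In a smooth orthonormal basis of the spectral subspace that continues $E_j$, the operator $\A^0(\eta^j+\xi)-\lambda_*$ is a non-negative matrix vanishing at $\xi=0$. It therefore equals $a_j(\xi)+O(|\xi|^3)$, where the quadratic term $a_j(\xi)$ does not depend on the basis. We write
\[
a(\xi)=\bigoplus_ja_j(\xi)=\sum_{k,l=1}^2a_{kl}\xi_k\xi_l,\quad a_{kl}=a_{lk},\qquad a[\nabla v]=\sum_{k,l}(a_{kl}\partial_kv,\partial_lv)_E .
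\]
The edge is \emph{regular} if $a(\xi)>0$ for $\xi\ne0$. For Schr\"odinger operators, the edges of all gaps are regular for a residual set of bounded potentials, by a theorem of Tao and Yang \cite{TY}.

\subsection{Junctions of open waveguides.}\label{s13}

Let $e_1,\dots,e_Q\in\Z^2\setminus\{0\}$ have distinct polar angles $\theta_1,\dots,\theta_Q$. The $q$-th \emph{straight waveguide}, with operator $\A^q$, is an $e_q$-periodic medium which agrees with the periodic one outside a strip around $\R e_q$. The \emph{junction}, with operator $\A$, is a medium which, outside some disk, agrees with the $q$-th waveguide in the half of that strip along $\R_+e_q$, and with the periodic medium elsewhere. For $Q=1$ this is a semi-infinite waveguide. Parallel rows count as one arm. The main theorem of \cite{CNT} can be written as
\begin{equation}
\sigma_{es}(\A)=\sigma(\A^0)\cup\sigma(\A^1)\cup\dots\cup\sigma(\A^Q);\label{ess}
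\end{equation}
Section \ref{s21} contains a proof in the present setting. Assume that, for some $\delta>0$,
\begin{equation}
[\lambda_*-\delta,\lambda_*)\cap\sigma_{es}(\A)=\varnothing,\qquad\lambda_*-\delta\notin\sigma(\A).\label{gap}
\end{equation}
Let $N(\ep)$ be the total multiplicity of the spectrum of $\A$ in $(\lambda_*-\delta,\lambda_*-\ep)$.

Near an arm we use positively oriented Cartesian coordinates $(t,y)$, with $t$ along $e=e_q$. Let $\A^q(\zeta)$ be the fibre of $\A^q$ on $\zeta$-\emph{quasiperiodic} functions, $u(x+e)=e^{i\zeta|e|}u(x)$. Let $Z_q$ be the set of the numbers $\eta^j\cdot e/|e|$ modulo $2\pi/|e|$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] The edge $\lambda_*$ is regular and (\ref{gap}) holds.
\item[(H2)] The point $\lambda_*$ is not an eigenvalue of any $\A^q(\zeta)$.
\item[(H3)] There is $c>0$ such that $\dist(\lambda_*,\sigma(\A^q(\zeta)))\ge c\dist(\zeta,Z_q)^2$ for all $q$ and $\zeta$.
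\end{itemize}

These hypotheses allow \emph{standing waves}, that is, bounded $z$-quasiperiodic solutions $U_0$ of the $q$-th straight problem at $\lambda=\lambda_*$, where $z\in Z_q$. Sizes of functions are measured here by their $L^2$-norms over cells. We show in Section \ref{s31} that $U_0$ approaches waves $p^\pm\in E$ as $y\to\pm\infty$. Moreover, there is an associated solution $itU_0+U_1$, where $U_1$ is $z$-quasiperiodic and $U_1-yd^\pm$ is bounded for $\pm y>0$, with some $d^\pm\in E$. The pairs $p=(p^+,p^-)$ span a subspace $\Lambda_q\subset E^2$. The formula
\begin{equation}
b_q[p]=\re\big((a_{22}d^+,p^+)_E-(a_{22}d^-,p^-)_E\big),\label{b}
\end{equation}
with $a_{22}$ taken in the coordinates $(t,y)$, defines a Hermitian form on $\Lambda_q$; the contributions of different $z$ are orthogonal.

\subsection{Discussion of the main result.}\label{s14}

Let $(r,\theta)$ be polar coordinates. For $\sigma\in\R$, let $M(\sigma)$ be the operator in $L^2(\mathbb S^1;E)$ with the form
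\begin{equation}
M(\sigma)[f]=\int_0^{2\pi}a\big[\nabla(r^{i\sigma}f(\theta))\big]\Big|_{r=1}d\theta+\sigma\sum_{q=1}^Qb_q[p_q].\label{M}
\end{equation}
Here $f$ is of class $H^1$ between the points $\theta_q$, and $p_q=(f(\theta_q+0),f(\theta_q-0))\in\Lambda_q$. If $\nu(\sigma)$ is the number of negative eigenvalues of $M(\sigma)$, then (\ref{law}) holds under (H1)--(H3) with
\begin{equation}
\kappa=\frac1{4\pi}\int_\R\nu(\sigma)\,d\sigma.\label{kappa}
\end{equation}
In particular, $\kappa$ does not depend on the core of the junction.

If no arm has a non-zero bounded quasiperiodic solution at $\lambda_*$, then (H2) and (H3) hold automatically and $\kappa=0$. At the ends of guided bands, away from $\sigma(\A^0)$, eigenvalues do not accumulate unless a guided band is flat (Theorem \ref{thGUIDE}). Hence a gap with such ends contains finitely many eigenvalues. We do not treat degenerate edges of $\A^0$, flat guided bands, or the borderline situations in which (H2) or (H3) fails.

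\subsection{The Efimov effect.}\label{s15}

Efimov \cite{Ef} discovered that three particles in $\R^3$ with resonant short-range interactions have infinitely many bound states. This was proved by Yafaev \cite{Ya}, and Sobolev \cite{So} obtained the logarithmic asymptotics. Tan \cite{Tan} predicted a related effect for two particles in $\R^3$, one of which is confined to a truncated or bent line.

In our problem the standing wave plays the role of the resonance. The attraction comes from the last term of (\ref{M}), which is linear in $\sigma$. Indeed, a constant $f=\psi$ gives $M(\sigma)[f]=\sigma\sum b_q[(\psi,\psi)]+O(\sigma^2)$. Therefore
\begin{equation}
(\psi,\psi)\in\Lambda_q\ \text{ for all }q,\qquad\sum_qb_q[(\psi,\psi)]\ne0\qquad\Longrightarrow\qquad\kappa>0.\label{crit}
\end{equation}
Theorem \ref{thEX} shows that this situation can be produced at \emph{every} regular edge with $\dim E=2$ of a real smooth periodic Schr\"odinger operator, by one arbitrarily weak arm in any lattice direction. For $\dim E=1$, a single real arm always gives $\kappa=0$.

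The proof of (\ref{law}) also applies to lattice operators, and Theorem \ref{thTHREE} gives an Efimov effect for three particles on $\Z$ with pair interactions of range one. The effect is known to be absent for three particles on $\R$ with short-range potentials \cite{BBV}, and on $\Z$ with finite masses and attractive on-site potentials \cite{MA}. The one-dimensional three-body analogues known to us use long-range forces \cite{MDP} or couplings that depend on the position of the third particle \cite{Oh}.

\subsection{Structure of the paper.}

In Section \ref{s2} we replace the differential operators by bounded operators on $\Z^2$, for which the gap lies below the essential spectrum. In Section \ref{s3} we approximate a straight waveguide by scale-invariant transmission conditions containing a tangential derivative. In Section \ref{s4} we count the eigenvalues of the resulting limit problem and transfer the count to $\A$. Section \ref{s5} contains the applications.

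Several ideas are borrowed. Bounded threshold solutions determine the limit conditions in networks of thin closed waveguides \cite{Gr,MV}. Resolvent approximation at an internal gap edge of a purely periodic operator is due to Birman and Suslina \cite{BS}. The family (\ref{M}) is a Mellin symbol in the sense of Kondratiev, see \cite{NP}. The tuning in Section \ref{s51} resembles the construction of invisible obstacles in \cite{BN}.

We write $\jp x=(1+|x|^2)^{1/2}$, $D=-i\nabla$ and $T[u]=(Tu,u)$. By $\ind T$ we denote the maximal dimension of a subspace on which this form is negative definite.

\section{Reduction to a lattice problem}\label{s2}

\subsection{Functions of the operators}\label{s21}

We multiply functions by $\varrho^{1/2}$, extend them by zero into the holes, and cut the plane into unit squares. This embeds all our spaces in $\ell^2=\ell^2(\Z^2;\mathfrak h)$, where $\mathfrak h=L^2((0,1)^2)^n$. An operator with entries $T_{\alpha\beta}$ is called \emph{local} if $\|T_{\alpha\beta}\|=O(\jp{\alpha-\beta}^{-N})$ for all $N$. It is called \emph{negligible} if $\|T_{\alpha\beta}\|=O((\jp\alpha+\jp\beta)^{-N})$ for all $N$.

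For $\varphi\in C_c^\infty(\R)$ we have $\varphi(\A)=\int g(\tau)\cos(\tau\sqrt\A)\,d\tau$ with a Schwartz function $g$. Finite speed of propagation, used as in \cite{CGT}, and Rellich's theorem give two properties.
\begin{itemize}
\item[(L1)] The operator $\varphi(\A)$ is local, and its entries are compact.
\item[(L2)] If two media agree in the disk of radius $R$ centred at $\alpha$, then the $(\alpha,\beta)$ entries of the corresponding operators differ by $O((R+\jp{\alpha-\beta})^{-N})$ for all $N$.
\end{itemize}
If all $\varphi(\A^q)$, $q=0,\dots,Q$, vanish, then $\varphi(\A)$ is negligible, hence compact. Conversely, the entries of $\varphi(\A^q)$ are limits of entries of $\varphi(\A)$ at infinity, so they vanish if $\varphi(\A)$ is compact. This proves (\ref{ess}).

Using (\ref{gap}), choose a real $F\in1+C_c^\infty(\R)$ such that $F(\lambda)=\lambda-\lambda_*$ for $|\lambda-\lambda_*|\le\delta$ and $F>0$ on the rest of $\sigma(\A)$. Put $H=1+(F-1)(\A)$, and define $H^0,\dots,H^Q$ likewise. Then
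\begin{equation}
H^q\ge0,\qquad N(\ep)=\ind(H+\ep).\label{Nind}
\end{equation}

The polynomially bounded solutions of $H^qu=0$ are exactly those of the $q$-th problem (\ref{prob}) at $\lambda_*$. Indeed, a solution of the latter satisfies $\cos(\tau\sqrt{\A^q})u=\cos(\tau\sqrt{\lambda_*})u$, whence $H^qu=0$. For the converse, take $\varphi\in C_c^\infty(\lambda_*-\delta,\lambda_*+\delta)$ equal to $1$ near $\lambda_*$. On the spectrum, $(1-\varphi)/F$ agrees with a function in $1+C_c^\infty$. So $H^qu=0$ implies $u=\varphi(\A^q)u$ and $(\A^q-\lambda_*)u=\varphi(\A^q)H^qu=0$.

\subsection{Edges of guided bands}

\begin{theorem}\label{thGUIDE}
Let $\lambda_*\notin\sigma(\A^0)$ satisfy (\ref{gap}), and suppose that it is not an eigenvalue of any of $\A^1,\dots,\A^Q$. Then $N(\ep)$ is bounded.
\end{theorem}

\textbf{Proof.} Decreasing $\delta$, we may take $F=1$ on $\sigma(\A^0)$, so that $H^0=1$. The eigenvalues of $\A^q(\zeta)$ near $\lambda_*$ form analytic branches \cite[Ch.\,VII]{Ka}, and none of them is identically $\lambda_*$. Hence $H^q[u]\ge c\|P_q(T_q)u\|^2$, where $(T_qu)(\alpha)=u(\alpha-e_q)$ and $P_q\ne0$ is a polynomial with all zeros on the unit circle.

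Let $\Sigma_1,\dots,\Sigma_Q$ be disjoint narrow sectors around the arms, and let $\Sigma_0$ be the rest of the plane. By (L1) and (L2), $H=\sum_{q=0}^Q1_{\Sigma_q}H^q1_{\Sigma_q}+K$, where $K$ is negligible and has compact entries. A sequence $u$ supported in $\Sigma_q$, $q\ge1$, is recovered from $P_q(T_q)u$ by the Taylor series of $1/P_q$. Its coefficients grow polynomially, and only $O(\jp\alpha)$ terms contribute to $u(\alpha)$. Thus $\|\jp x^{-N}u\|\le C\|P_q(T_q)u\|$ for some $N$, and
\[
H\ge\jp x^{-N}\big(c+\jp x^NK\jp x^N\big)\jp x^{-N}.
\]
Since $\jp x^NK\jp x^N$ is compact, $\ind H<\infty$. $\blacksquare$

\subsection{Envelopes and localization}\label{s23}

From now on (H1) and (H2) are assumed. The Fourier symbol $h(\eta)$ of $H^0$ is smooth and non-negative. It is invertible except at the points $\eta^j$, where its kernel is $E_j\subset\mathfrak h$.

Near $\eta^j$ choose a smooth family of unitary operators which maps the low spectral subspace of $h(\eta)$ onto $E_j$, equals $1$ at $\eta^j$, and differs from $1$ by finite rank. Composing it with $\eta\mapsto\eta^j+\chi(\eta)(\eta-\eta^j)$, where $\chi$ is a cut-off function, we extend it by $1$ to the torus. We conjugate $H$ and all $H^q$ by the resulting local unitary operator and keep the notation. This preserves (\ref{Nind}), the properties (L1), (L2) of $H-1$ and $H^q-1$, and the data $p,d$ of Section \ref{s13}. Now $E_j$ reduces $h(\eta^j+\xi)$ for small $\xi$. The direct sum of these restrictions is a matrix $\tilde a(\xi)=a(\xi)+O(|\xi|^3)$.

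Take $\vartheta\in C_c^\infty(\R^2)$ with small support, such that $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. For $v=(v_j):\R^2\to E$ put
\[
(Sv)(\alpha)=\sum_je^{i\eta^j\cdot\alpha}(\vartheta(D)v_j)(\alpha).
\]
By Fourier transform, $S^*S=\vartheta(D)^2$ and $H^0S=S\tilde a(D)$. The kernel of $S$ decays rapidly. In particular, $\|wS-Sw\|\le C\|\nabla w\|_\infty$ for scalar functions $w$.

For a local self-adjoint $T$ and a bounded real function $w$ we have
\begin{equation}
\re(Tu,w^2u)=T[wu]+\frac12\sum_{\alpha,\beta}(w(\alpha)-w(\beta))^2\,(T_{\alpha\beta}u(\beta),u(\alpha)).\label{IMS}
\end{equation}
Sum this over a partition $\sum w_k^2=1$ which is homogeneous at infinity and separates the arms. Together with (L2) and $H^q\ge0$, this gives
\begin{equation}
H\ge-C\jp x^{-2}.\label{low}
\end{equation}

\section{The straight waveguide at the band edge}\label{s3}

\subsection{Standing and associated waves}\label{s31}

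Fix $q\ge1$ and $z\in Z_q$. Let $E_z$ be the sum of those $E_j$ for which $\eta^j$ projects to $z$, and put $m=\dim E_z$. We work with $z$-quasiperiodic sequences and the norm $\|u\|^2=|e|^{-1}\sum_{0\le t(\alpha)<|e|}\|u(\alpha)\|^2$. For small $\zeta$ put
\[
H(\zeta)=e^{-i\zeta t}H^qe^{i\zeta t}=H^0(\zeta)+W(\zeta),\qquad H^0(\zeta)=e^{-i\zeta t}H^0e^{i\zeta t}.
\]
The entries of $W(\zeta)$ are compact. Together with their $\zeta$-derivatives, they decay rapidly in $y(\alpha)$ and $y(\beta)$.

Let $S_0$ be $S$ applied to $E_z$-valued functions of $y$ alone, and let $D=-i\partial_y$ in Sections \ref{s31} and \ref{s32}. Then $S_0^*S_0=\vartheta(0,D)^2$ and $H^0(\zeta)S_0=S_0\tilde a(\zeta,D)$. We regard a pair $p\in E_z^2$ as the function equal to $p^\pm$ for $\pm y>0$. Let $\cS$ be the Fr\'echet space of sequences which decay rapidly in $y$, and put
\[
\cX=\{S_0(p+yd)+g:\ p,d\in E_z^2,\ g\in\cS\},\qquad[d,p]=\sum_\pm\pm(a_{22}d^\pm,p^\pm)_E .
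\]
We call $(p,d)$ the \emph{data} of an element of $\cX$. Let $\Lambda$ be the set of $p$ for which $H(0)U_0=0$ has a solution $U_0$ with data $(p,0)$. By (H2) this solution is unique. For $p,p'\in\Lambda$ put $\beta(p,p')=(H'(0)U_0,U_0')$. This is well defined, because $\partial_\zeta\tilde a(0,0)=0$ implies $H'(0)U_0\in\cS$.

\begin{lemma}\label{leWAVE}
The map $H(0):\cX\to\cS$ is onto, and every polynomially bounded $U$ with $H(0)U\in\cS$ lies in $\cX$. For $p\in\Lambda$, the slopes $d$ of the solutions $U_1\in\cX$ of
\begin{equation}
H(0)U_1=-H'(0)U_0\label{chain}
\end{equation}
are exactly those for which $[d,p']=\beta(p,p')$ for all $p'\in\Lambda$. The form
\begin{equation}
b(p,p')=\beta(p,p')+i\sum_\pm\pm(a_{12}p^\pm,p'^\pm)_E\label{bb}
\end{equation}
is Hermitian.
\end{lemma}

\textbf{Proof.} The symbol of $H^0(0)$ is invertible apart from blocks of the form $\xi^2$ times an invertible matrix. Division by $\xi^2$ shows that $H^0(0):\cX\to\cS$ is onto, that its kernel has dimension $2m$, and that every polynomially bounded solution of $H^0(0)U\in\cS$ lies in $\cX$. The last property passes to $H(0)$, since $W(0)U\in\cS$. The map $W(0):\cX\to\cS$ is compact. By the Riesz theory in locally convex spaces \cite[Ch.\,VIII]{RR}, $H(0):\cX\to\cS$ is Fredholm of index $2m$.

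For $X,X'\in\cX$, integration by parts gives
\begin{equation}
(H(0)X,X')-(X,H(0)X')=[p,d']-[d,p']+\omega(d,d').\label{Green}
\end{equation}
Indeed, neither $W(0)$ nor the components in $\cS$ contribute. The term $a_{22}D^2$ of $\tilde a(0,D)$ gives the brackets, the cubic term gives a form $\omega$ of the slopes only, and higher terms give nothing. The right-hand side is a non-degenerate form on the $4m$-dimensional space of data.

A functional annihilating the range is a polynomially bounded solution of $H(0)U=0$. By (\ref{Green}) its data vanish, so $U=0$ by (H2). Thus $H(0)$ is onto. The data of its kernel form an isotropic subspace of dimension $2m$, which therefore equals its own annihilator. Consequently $p\in\Lambda$ if and only if $[p,d']=0$ for all slopes $d'$ occurring in the kernel. In other words, these slopes fill the $[\,\cdot,\cdot\,]$-annihilator of $\Lambda$. Formula (\ref{Green}) with $X=U_1$ and $X'=U_0'$ gives $[d,p']=\beta(p,p')$, and the assertion on slopes follows.

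Finally, $\partial_\zeta\tilde a(0,D)=2a_{12}D+O(D^2)$. The same integration by parts gives $\beta(p,p')-\overline{\beta(p',p)}=-2i\sum\pm(a_{12}p^\pm,p'^\pm)_E$. $\blacksquare$

\medskip

Since $H'(0)=i[H^q,t]$, equation (\ref{chain}) says that $H^q(itU_0+U_1)=0$. Moreover $b(p,p)=\re[d,p]$. This justifies the claims of Section \ref{s13}: the pair $\Lambda_q,b_q$ is the direct sum of the pairs $\Lambda,b$ over $z\in Z_q$.

\subsection{The model problem on the line}\label{s32}

Derivatives of piecewise smooth functions are always taken piecewise. Let $\fa(\zeta)$ be the self-adjoint operator in $L^2(\R;E_z)$ with the form
\[
\fa(\zeta)[v]=\int_\R a[\nabla(e^{i\zeta t}v(y))]\,dy+\zeta\,b(p,p),
\]
where $v\in H^1(\R\setminus\{0\})$ and $p=(v(+0),v(-0))\in\Lambda$. By the trace inequality,
\begin{equation}
\fa(\zeta)[v]\ge c\|v'\|^2-C\zeta^2\|v\|^2.\label{Gar}
\end{equation}
By scaling, $\fa(\zeta)$ is unitarily equivalent to $\zeta^2\fa(\pm1)$ for $\pm\zeta>0$. Integration by parts and (\ref{bb}) show that $\fa(\zeta)$ acts as $a(\zeta,D)$ on each half-line, with the transmission conditions
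\begin{equation}
p\in\Lambda,\qquad[d,p']=\zeta\beta(p,p')\quad\forall p'\in\Lambda,\qquad\text{where }d=(v'(+0),v'(-0)).\label{trans}
\end{equation}

\begin{lemma}\label{leRES}
Let $s=(\zeta^2+\mu^2)^{1/2}>0$ be small. Suppose that $H(\zeta)+\mu^2$ and $\fa(\zeta)+\mu^2$ are at least $c_0s^2$, with a fixed $c_0>0$, and let $\mathcal R$ and $\widehat{\mathcal R}$ be their inverses. Then, for every fixed cut-off function $\vartheta_1$ equal to $1$ near $0$,
\[
\|\mathcal R-S_0\widehat{\mathcal R}S_0^*\|+\|(1-\vartheta_1(D))\widehat{\mathcal R}\|\le Cs^{-7/4}.
\]
\end{lemma}

\textbf{Proof.} Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. If $w(0)=w'(0)=0$ and $w''\in L^2$, then $|w(y)|\le|y|^{3/2}\|w''\|$. Hence $W(0)S_0w$ and $W'(0)S_0w$ are $O(\|w''\|)$ in $\cS$, and $\|H(0)S_0w\|\le C\|w''\|$.

\emph{Step 1: states of low energy are small near the waveguide.} By Lemma \ref{leWAVE} and the open mapping theorem there is $N$ with the following property. Every $g\in\cS$ with $\|\jp y^Ng\|\le1$ equals $H(0)(S_0(p+yd)+g_1)$, where $|p|+|d|+\|g_1\|\le C$. For $L\ge1$ put $X_L=S_0(\chi(y/L)(p+yd))+g_1$. Then $\|X_L\|\le CL^{3/2}$. The preceding remark, with $w=(\chi(y/L)-1)(p+yd)$, gives $\|H(0)X_L-g\|\le CL^{-1/2}$. Pairing with $u$, we obtain
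\[
\|\jp y^{-N}u\|\le C\big(L^{3/2}\|H(0)u\|+L^{-1/2}\|u\|\big).
\]
If $u=\mathcal Rg$ and $\|g\|=1$, then $\|u\|\le Cs^{-2}$ and $\|H(0)u\|\le Cs^{-1}$. Take $L=s^{-1/2}$ and use $H^0(0)[u]\le H(0)[u]+C\|\jp y^{-N}u\|^2$. It follows that
\begin{equation}
\|\mathcal Rg\|_*\le Cs^{-7/4}\|g\|,\qquad\|u\|_*:=\|\jp y^{-N}u\|+H^0(0)[u]^{1/2}+s\|u\|.\label{star}
\end{equation}
Comparison of symbols gives
\begin{equation}
\|(1-S_0S_0^*)u\|+\|DS_0^*u\|\le C\|u\|_*.\label{star2}
\end{equation}

\emph{Step 2: an approximate solution.} Let $\|f\|=1$ and $v=\widehat{\mathcal R}f$. By (\ref{Gar}) and the equation, $\|v^{(k)}\|\le Cs^{k-2}$ for $k=0,1,2$. So the traces satisfy $|p|\le Cs^{-3/2}$ and $|d|\le Cs^{-1/2}$. This already gives $\|(1-\vartheta_1(D))v\|\le C(\|v'\|+|p|)\le Cs^{-3/2}$.

By (\ref{trans}) and Lemma \ref{leWAVE} there are $U_0=S_0p+g_0$ and $U_1=S_0(p_1+yd)+g_1$ with
\[
H(0)U_0=0,\qquad H(0)U_1=-\zeta H'(0)U_0.
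\]
We choose $U_1$ linearly in $(\zeta p,d)$. Then $p_1=O(s^{-1/2})$, and in $\cS$ we have $g_0=O(s^{-3/2})$ and $g_1=O(s^{-1/2})$. Put $\tilde v=v+\chi(sy)p_1$, so that $\|\tilde v^{(k)}-v^{(k)}\|\le Cs^{k-1}$. Set
\[
u=S_0\tilde v+g_0+g_1=U_0+U_1+S_0w,\qquad w=\tilde v-p-p_1-yd.
\]
Here $w(\pm0)=w'(\pm0)=0$ and $w''=\tilde v''$. Also $\|u-S_0v\|\le Cs^{-3/2}$.

Taylor's formula for $\tilde a$ gives symbols $r_1,r_2=O(|\zeta|+|\xi|)$ such that, up to terms bounded in $\cS$,
\begin{align*}
(H(0)+\zeta H'(0))u&=\zeta H'(0)U_1+(H(0)+\zeta H'(0))S_0w\\
&\equiv S_0\big(a_{22}D^2\tilde v+2\zeta a_{12}D\tilde v+r_1(\zeta,D)(D^2\tilde v)\big),\\
(H(\zeta)-H(0)-\zeta H'(0)+\mu^2)u&\equiv S_0\big(a_{11}\zeta^2+\mu^2+\zeta^2r_2(\zeta,D)\big)\tilde v.
\end{align*}
In the first relation we used $\zeta H'(0)U_1\equiv S_0(-2i\zeta a_{12}d)$ and $Dw=D\tilde v+id$. Thus $(H(\zeta)+\mu^2)u-S_0f$ is the sum of $S_0(r_1D^2\tilde v+\zeta^2r_2\tilde v)$, a term bounded in $\cS$, and a term of norm $O(s)$. By (\ref{star2}), its scalar product with any $u'$ is $O(\|u'\|_*)$. By (\ref{star}), $\|u-\mathcal RS_0f\|\le Cs^{-7/4}$.

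We have shown that $\mathcal RS_0=S_0\widehat{\mathcal R}+O(s^{-7/4})$. By (\ref{star}) and (\ref{star2}), also $\mathcal R=\mathcal RS_0S_0^*+O(s^{-7/4})$. $\blacksquare$

\subsection{The model problem in the plane}

By (\ref{Gar}) and $H(\zeta)\ge0$, Lemma \ref{leRES} applies when $\mu$ is a large fixed multiple of $|\zeta|$. Comparing the norms of the two resolvents, we find
\begin{equation}
\inf\sigma(H(\zeta))=\inf\sigma(\fa(\zeta))+O(|\zeta|^{9/4}).\label{inf}
\end{equation}
Away from $Z_q$, the fibres of $H^q$ are compact perturbations of invertible operators, so they are invertible by (H2). Hence \emph{(H3) holds if and only if all the operators $\fa(\pm1)$ are positive definite}. We assume (H3) from now on.

Let $\fa^q$ be the direct integral of the operators $\fa(\zeta)$ over $\zeta\in\R$, summed over $z\in Z_q$. It acts in $L^2(\R^2;E)$. By (\ref{Gar}) and positivity, its form satisfies
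\begin{equation}
\fa^q[v]=\int_{\R^2}a[\nabla v]\,dx+\int_\R b_q(D_tp,p)\,dt\ge c\|\nabla v\|^2.\label{coer}
\end{equation}
Here $p(t)=(v(t,+0),v(t,-0))\in\Lambda_q$, and the last integral is the duality between $H^{-1/2}$ and $H^{1/2}$. Put also $\fa^0=a(D)$. For $\mu>0$, the operators $X=\mu^2(H^q+\mu^2)^{-1}$ and $\widehat X=\mu^2(\fa^q+\mu^2)^{-1}$ satisfy
\begin{equation}
\|X-S\widehat XS^*\|+\|(1-S^*S)\widehat X\|\le C\mu^{1/4}.\label{approx}
\end{equation}
Indeed, only small $\mu$ matter. On the fibres near $Z_q$ this is Lemma \ref{leRES}, whose second estimate allows us to replace $\vartheta(0,D)$ by $\vartheta(\zeta,D)$. On all other fibres $X$ and $\widehat X$ are $O(\mu^2)$. For $q=0$, (\ref{approx}) follows directly from $\tilde a=a+O(|\xi|^3)$.

\section{Discrete spectrum of the junction}\label{s4}

\subsection{The scale-invariant limit problem}

Define
\[
\fa[v]=\int_{\R^2}a[\nabla v]\,dx+\sum_{q=1}^Q\int_0^\infty b_q(D_tp_q,p_q)\,dt.
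\]
The functions $v$ vanish for $r\le1$, are of class $H^1$ in the sectors between the rays $\R_+e_q$, and have traces $p_q(t)\in\Lambda_q$. For a real Lipschitz function $w$ the analogue of (\ref{IMS}) is
\begin{equation}
\re\fa(v,w^2v)=\fa[wv]-\int(a(\nabla w)v,v)_E\,dx,\label{IMS2}
\end{equation}
and it holds for $\fa^q$ as well. An angular partition of unity, (\ref{coer}) and the trace inequality give
\begin{equation}
c\|\nabla v\|^2-C\|v/r\|^2\le\fa[v]\le C\|\nabla v\|^2+C\|v/r\|^2.\label{Gar2}
\end{equation}

In the variable $\tau=\ln r$, the form $\fa$ is translation invariant, and its Fourier fibres are the forms (\ref{M}). Applying (\ref{Gar2}) to long wave packets, we get
\begin{equation}
M(\sigma)[f]\ge c(\|f'\|^2+\sigma^2\|f\|^2)-C\|f\|^2.\label{Gar3}
\end{equation}
Thus $M(\sigma)$ is a self-adjoint analytic family of type (B) with compact resolvent. Its eigenvalues and orthonormal eigenvectors form analytic branches on $\R$ \cite[Ch.\,VII]{Ka}. All eigenvalues are positive for large $|\sigma|$. Hence $M(\sigma)$ has a kernel at only finitely many points $\sigma_j$, and $\nu$ is a step function with compact support.

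\begin{lemma}\label{leMODEL}
For every $C_0\in\R$ we have $\ind(\fa+\ep+C_0r^{-21/10})=\kappa|\ln\ep|+O(1)$ as $\ep\to+0$.
\end{lemma}

\textbf{Proof.} In this proof norms refer to the measure $d\tau\,d\theta$, so the potential becomes $\ep e^{2\tau}+C_0e^{-\tau/10}$. Let $\fa_T$ be the operator of the form $\fa$ on functions which are $T$-periodic in $\tau$. It is the direct sum of the $M(\sigma)$ over $\sigma\in2\pi\Z/T$. Hence
\begin{equation}
\ind\fa_T=\frac T{2\pi}\int\nu(\sigma)\,d\sigma+O(1)=2\kappa T+O(1).\label{per}
\end{equation}
Put $w^2=\exp(-\dist(\tau,T\Z)/10)$. We claim that, for each $\gamma>0$ and all large $T$,
\begin{equation}
\|wv\|^2\le\gamma\,|\fa_T|[v]\label{Hardy}
\end{equation}
on a subspace whose codimension is bounded independently of $T$.

Fix a small $\ell>0$. Consider an eigenvalue branch with a zero of order $k$ at $\sigma_j$, and let $f(\sigma)$ be its eigenvector. The corresponding component of $v$ is
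\[
v_f=T^{-1/2}\sum_{|\sigma-\sigma_j|<\ell}v_\sigma f(\sigma)e^{i\sigma\tau},\qquad|\tau|\le T/2.
\]
Impose the $k$ conditions $\sum v_\sigma(\sigma-\sigma_j)^l=0$, $0\le l<k$. Taylor's formula for $f(\sigma)e^{i\sigma\tau}$ and the Cauchy--Schwarz inequality give
\[
\|v_f(\tau,\cdot)\|\le C\jp\tau^kT^{-1/2}\sum|v_\sigma||\sigma-\sigma_j|^k\le C\ell^{k/2}\jp\tau^k\,|\fa_T|[v]^{1/2}.
\]
For small $\ell$, these finitely many components are as small as (\ref{Hardy}) requires. On the remaining component $v^\circ$, the operator $|\fa_T|$ has a positive lower bound independent of $T$. By (\ref{Gar3}), the piecewise $H^1$-norm of $v^\circ$ is at most $C_\ell|\fa_T|[v]^{1/2}$. By Rellich's theorem and the decay of $w$, a bounded number of further conditions makes $\|wv^\circ\|$ an arbitrarily small multiple of this norm. This proves (\ref{Hardy}).

Intersect the subspace in (\ref{Hardy}) with the negative and the non-negative spectral subspaces of $\fa_T$. By (\ref{per}), for every fixed real $C$,
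\begin{equation}
\ind(\fa_T+Cw^2)=2\kappa T+O(1).\label{per2}
\end{equation}
Let $I(T,C)$ be the index of the same form on $0<\tau<T$ with Dirichlet conditions. Clearly $I(T,C)\le\ind(\fa_T+Cw^2)$. Splitting off the piece $|\tau|<1$ by (\ref{IMS2}) gives $\ind(\fa_T+C'w^2)\le I(T,C)+O(1)$ for large $C'$. So (\ref{per2}) holds for $I(T,C)$ too.

Finally, take $T=\frac12|\ln\ep|$. On $(0,T)$ the potential is at most $Cw^2$, so the index in the lemma is at least $I(T,C)$. For the upper bound, use (\ref{IMS2}) to split the half-cylinder within $T+T_0<\tau<T+T_0+1$. On the outer piece $\ep e^{2\tau}\ge e^{2T_0}$, so the form is positive there for a large fixed $T_0$. The inner piece contributes at most $I(T+T_0+1,-C)$. $\blacksquare$

\subsection{Comparison with the junction}

Put $\rho=K\jp x^{-19/20}$. By (\ref{low}) and (\ref{Gar2}) we can fix $K$ so large that $H+\rho^2/2\ge0$ and $(\fa+\rho^2/2)[v]\ge c\|\nabla v\|^2$. For $0<\ep\le1$ define
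\[
G=\rho(H+\ep+\rho^2)^{-1}\rho,\qquad\widehat G=\rho(\fa+\ep+\rho^2)^{-1}\rho,
\]
where $\widehat G$ is extended by zero in the unit disk. Both have norm at most $2$. The weight $\rho$ decays slightly more slowly than $1/r$. As a result, these operators feel only one arm at a time.

\begin{lemma}\label{leCOMP}
Uniformly in $\ep$, we have $\pm(G-S\widehat GS^*)\le C\jp x^{-1/5}$ and $\pm(\widehat G-S^*GS)\le C\jp x^{-1/5}$.
\end{lemma}

\textbf{Proof.} Let $B$ be a disk of radius $c_1R$ with centre $x_0$, where $|x_0|=R$ is large. Fix $c_1$ so small that, on the concentric disk $4B$, the junction and the form $\fa$ agree with the $q$-th medium and with $\fa^q$, for some $q\in\{0,\dots,Q\}$. Put $\rho_0=\rho(x_0)$. Choose $\rho_1$ equal to $\rho$ on $4B$, comparable with $\rho_0$ everywhere, and such that $|\nabla\rho_1|\le C\rho_0/R$. Define $G_1$ and $\widehat G_1$ like $G$ and $\widehat G$, but with $H^q$, $\fa^q$ and $\rho_1$. We first show that, for all $N$,
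\begin{equation}
\|(G-G_1)1_{2B}\|+\|(\widehat G-\widehat G_1)1_{2B}\|=O(R^{-N}).\label{loc}
\end{equation}

Let $f$ be supported in $2B$, with $\|f\|=1$. Let $u=(H^q+\ep+\rho_1^2)^{-1}f$ or $v=(\fa^q+\ep+\rho_1^2)^{-1}f$, respectively. Use (\ref{IMS}) or (\ref{IMS2}) with bounded truncations of $w=(1+c_2\rho_0\dist(x,2B))^k$. The error terms are at most $C_kc_2^2\rho_0^2\|wu\|^2$, and likewise for $v$. They are absorbed when $c_2=c_2(k)$ is small. Hence $\|wu\|$, $\|wv\|$ and $\|\nabla(wv)\|$ are $O(\rho_0^{-2})$.

Outside $3B$ we have $w\ge c\max(R,|x|)^{k/20}$. So $u$, $v$ and $\nabla v$ are $O(R^{-N})$ there, with any polynomial weight. By (L2), $(H+\ep+\rho^2)u=f+O(R^{-N})$ with any such weight. Let $\chi$ be a cut-off function supported in $4B$ and equal to $1$ near $3B$. Then $\chi v$ solves the equation with $\fa+\ep+\rho^2$ and right-hand side $f$, up to a functional supported in $4B$ whose norm on piecewise $H^1$ functions is $O(R^{-N})$. The lower bounds used to fix $K$ now give (\ref{loc}).

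Next put $\mu^2=\ep+\sup\rho_1^2$ and $\omega=1-(\ep+\rho_1^2)/\mu^2$. Then $0\le\omega\le1-c$ and $|\nabla\omega|\le C/R$. With $X$ from (\ref{approx}),
\[
G_1=\frac{\rho_1}\mu\sum_{k\ge0}X(\omega X)^k\frac{\rho_1}\mu,
\]
and the same formula expresses $\widehat G_1$ through $\widehat X$. Since $\omega S-S\omega=O(R^{-1})$ and $\rho_1S-S\rho_1=O(\rho_0R^{-1})$, estimate (\ref{approx}) yields
\[
\|G_1-S\widehat G_1S^*\|+\|\widehat G_1-S^*G_1S\|\le C\rho_0^2\mu^{-2}(\mu^{1/4}+R^{-1})\le CR^{-19/80}.
\]

Let $T$ be either difference in the lemma. By (\ref{loc}) and the rapid decay of the kernel of $S$, we get $\|T1_B\|\le CR^{-19/80}$. Let $1_k$ be the indicator of $2^k\le\jp x<2^{k+1}$. For large $k$, a bounded number of disks $B$ covers this annulus. As $T$ is bounded and self-adjoint, $\|1_kT1_l\|\le C2^{-19(k+l)/160}$. Since $19/160>1/10$, the operator $\jp x^{1/10}T\jp x^{1/10}$ is bounded. $\blacksquare$

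\subsection{The counting function}\label{s43}

We can now state and prove the main theorem.

\begin{theorem}\label{thMAIN}
Under (H1)--(H3), we have $N(\ep)=\kappa|\ln\ep|+O(1)$ as $\ep\to+0$, with $\kappa$ given by (\ref{M}) and (\ref{kappa}). Consequently:

(i) If $M(\sigma)\ge0$ for all real $\sigma$, then $\A$ has finitely many eigenvalues in $(\lambda_*-\delta,\lambda_*)$.

(ii) Otherwise it has infinitely many, and in increasing order they satisfy
\[
ce^{-k/\kappa}\le\lambda_*-\lambda_k\le Ce^{-k/\kappa}.
\]

If (H1) holds and no straight waveguide has a non-zero bounded quasiperiodic solution at $\lambda_*$, then (H2) and (H3) hold and case (i) occurs.
\end{theorem}

\textbf{Proof.} We use the inequality $T^{-1}[g]\ge2\re(g,u)-T[u]$, valid for positive definite $T$. It gives
\begin{equation}
G[\rho u]\ge\|\rho u\|^2-(H+\ep)[u],\qquad\widehat G[\rho v]\ge\|\rho v\|^2-(\fa+\ep)[v].\label{var}
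\end{equation}

\emph{Lower bound.} Let $C$ be the constant of Lemma \ref{leCOMP}. Suppose that $\fa+\ep+C\rho^2\jp x^{-1/5}$ is negative definite on a subspace. For $v\ne0$ in it and $g=\rho v$, (\ref{var}) and Lemma \ref{leCOMP} give $G[Sg]>\|g\|^2\ge\|Sg\|^2$. So the dimension of the subspace is at most $\ind(1-G)$. By the Birman--Schwinger principle this equals $\ind(H+\ep)=N(\ep)$. Since $\rho^2\jp x^{-1/5}\le K^2r^{-21/10}$, Lemma \ref{leMODEL} gives the lower bound.

\emph{Upper bound.} Apply (\ref{IMS}) to a partition $w_1^2+w_2^2=1$ on a large fixed scale $R$, with $w_1=0$ for $r\ge2R$ and $w_2=0$ for $r\le R$. The error is bounded by the potential $V_R=CR^{-2}\jp{x/R}^{-3}<1/2$. On sequences supported in $r<2R$ the operator $H-1$ is compact, so $H-V_R$ has finite index there. It remains to bound the dimension of a space $\mathcal Z$ of sequences supported in $r>R$ on which $H+\ep-V_R$ is negative definite.

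Put $w=\frac12\jp{x/R}^{-1/5}$. For $r>R$ we have $V_R\rho^{-2}+C\jp x^{-1/5}\le CR^{-1/10}w$. Let $0\ne u\in\mathcal Z$, $f=\rho u$ and $g=S^*f$. By (\ref{var}) and Lemma \ref{leCOMP},
\[
\widehat G[g]>\|f\|^2-CR^{-1/10}(wf,f).
\]
Write $f=(1-SS^*)f+Sg$. Since $0\le SS^*\le1$ and $w^{1/2}Sw^{-1/2}$ is bounded uniformly in $R$,
\[
(wf,f)\le C\big(\|f\|^2-\|g\|^2+(wg,g)\big).
\]
For large $R$ these inequalities give $\widehat G[g]>((1-w)g,g)$. By the Birman--Schwinger principle,
\[
\dim\mathcal Z\le\ind\Big(\fa+\ep+\rho^2-\frac{\rho^2}{1-w}\Big)\le\ind\big(\fa+\ep-C_Rr^{-21/10}\big).
\]
Lemma \ref{leMODEL} completes the proof of the asymptotic formula. The set where $\nu>0$ is open, so (i) and (ii) follow.

If there are no bounded quasiperiodic solutions, then (H2) holds and all $\Lambda_q$ are zero. The model problems have Dirichlet conditions. The Fourier transform then gives $\fa(\pm1)\ge c>0$ and $\fa\ge0$. The first inequality implies (H3), by (\ref{inf}), and the second implies $\kappa=0$. $\blacksquare$

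\begin{remark}\label{reLIN}
{\rm By Lemma \ref{leMODEL}, scaling and domain monotonicity, $\kappa$ is unchanged by a linear change of variables in $\fa$. If $\dim E=1$, we may therefore take $a(\xi)=|\xi|^2$, provided that we transform the angles and divide each $b_q$ by $\sqrt{\det(a_{kl})}$.}
\end{remark}

\section{Concrete problems}\label{s5}

\subsection{Weak semi-infinite waveguides}\label{s51}

Let $\A^0=-\Delta+V$ in $\R^2$, with $V$ real, smooth and $\Z^2$-periodic. Let $\lambda_*$ be a regular edge with $\dim E=2$. For instance, take $V=V_0(x_1)+V_0(x_2)$, where the first gap of the Hill operator with potential $V_0$ is longer than its first band. This holds for a large multiple of $\cos2\pi x$. The first gap of $\A^0$ is then open, and its right end is regular and is attained exactly at $(\pi,0)$ and $(0,\pi)$.

Fix $e\in2\Z^2\setminus\{0\}$, put $L=\A^0-\lambda_*$, and let $\psi_1,\psi_2$ be a real orthonormal basis of $E$. The matrices in Section \ref{s12} have no linear term in $\xi$. This has two consequences. First, $\overline\psi\nabla\psi'-\psi'\nabla\overline\psi$ has mean zero for $\psi,\psi'\in E$. Second, differentiation of Bloch waves in the quasimomentum gives solutions
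\[
T_\psi=t\psi+\chi_\psi,\qquad Y_\psi=y\psi+\chi^\perp_\psi
\]
of $Lu=0$, with bounded correctors $\chi_\psi,\chi^\perp_\psi$ having the quasiperiodicity of $\psi$. We choose them linear in $\psi$ and real for real $\psi$, and write $T_k,Y_k$ when $\psi=\psi_k$.

\begin{lemma}\label{leIND}
The eight functions $\psi_1^2$, $\psi_1\psi_2$, $\psi_2^2$, $\psi_kY_l$ $(k,l=1,2)$ and $j=\psi_1T_2-\psi_2T_1$ are linearly independent.
\end{lemma}

\textbf{Proof.} By unique continuation, no non-zero quadratic form in $\psi_1,\psi_2$ vanishes identically. Consider a non-trivial real linear relation. Its growth in $y$ shows that the coefficients of $\psi_kY_l$ are antisymmetric. Absorbing the terms $\psi_k\psi_l$, we obtain real solutions $X_k=(\ell\cdot x)\psi_k+O(1)$, with $\ell\ne0$, such that $\psi_1X_2=\psi_2X_1$. The remainders have bounded gradients.

Put $\partial=\partial_1-i\partial_2$ and $\phi=\partial\psi_2\,\partial X_1-\partial\psi_1\,\partial X_2$. This function is bounded, and
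\[
\overline\partial\phi=(V-\lambda_*)\,\partial(\psi_2X_1-\psi_1X_2)=0.
\]
So $\phi$ is constant. Introduce the bounded divergence-free fields
\[
J=\psi_1\nabla\psi_2-\psi_2\nabla\psi_1,\qquad P=\sum_k(\psi_k\nabla X_k-X_k\nabla\psi_k).
\]
On the dense open set where $|\psi|^2=\psi_1^2+\psi_2^2>0$, we have $X_k=h\psi_k$ with a real function $h$. There $\psi_k\Delta h+2\nabla\psi_k\cdot\nabla h=0$. It follows that $J\cdot\nabla h=0$, $P=|\psi|^2\nabla h$ and $|\phi|=|J||\nabla h|$.

If $\phi=0$, then $J$ or $\nabla h$ vanishes on an open set. By unique continuation, either $\psi_1,\psi_2$ are dependent or the $X_k$ are bounded. Both are false, so $\phi\ne0$. Then $\nabla\psi_1$ and $\nabla\psi_2$ never vanish together, and the $2$-jet of $|\psi|^2$ vanishes nowhere. We have $|P\times J|=|\phi||\psi|^2$. The two closed sets where the $2$-jet of $P\times J$ equals that of $\pm|\phi||\psi|^2$ are therefore disjoint and cover the plane. Hence one sign holds everywhere, and the integral of $P\times J$ over a disk of radius $R$ has modulus at least $cR^2$.

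On the other hand, lattice translations act orthogonally on $(\psi_1,\psi_2)$, so $J$ is $2\Z^2$-periodic. It has mean zero, and thus a bounded stream function $\Psi$. Then $P\times J=\pm\operatorname{div}(\Psi P)$, and the same integral is $O(R)$. This is a contradiction. $\blacksquare$

\medskip

A related use of a divergence-free current with mean zero appears in \cite[Sect.\,2]{TY}.

\begin{theorem}\label{thEX}
Let $\A^0$, $\lambda_*$ and $e$ be as above. There are real smooth $e$-periodic potentials $W_g$, supported in a fixed strip around $\R e$ and of size $O(g)$ with all derivatives, with the following property. For all small $g\ne0$, every operator $\A^0+\chi(t)W_g$, where $\chi$ is real and smooth and equals $0$ near $-\infty$ and $1$ near $+\infty$, satisfies (H1)--(H3) with $\kappa>0$. In particular, it has infinitely many eigenvalues in the gap.
\end{theorem}

\textbf{Proof.} Translation by $e$ acts on the real span of $\psi_1,\psi_2$ as a rotation. Hence either $Z_1=\{z,-z\}$ and $E_z$ is spanned by $\psi_1+i\psi_2$, or $Z_1=\{z\}$ and $E_z=E$. We call the latter the real case. By complex conjugation it suffices to consider $z$. Scalar products are taken over $0<t<|e|$.

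\emph{Step 1: a transparent waveguide.} Let $\cK$ be spanned by $\psi$ and $Y_\psi$, $\psi\in E_z$. Put $\Gamma=\{0<t<|e|,\ |y|<y_0\}$, with $y_0$ large. If $f\in L^2(\Gamma)$ is orthogonal to $\cK$, its Bloch coefficients vanish to second order at the band edge. Therefore $Lu=f$ has a unique $z$-quasiperiodic solution which decays rapidly, with two derivatives. The map $f\mapsto u|_\Gamma$ is bounded and symmetric on $\cK^\perp$. Extend it to a bounded self-adjoint operator $\mathcal G$ in $L^2(\Gamma)$, real in the real case.

For small real $e$-periodic $W$ supported in $|y|<y_0$, consider the equations
\begin{equation}
\big(W(1+\mathcal GW)^{-1}\psi,Y\big)=0\qquad\forall\psi\in E_z,\ Y\in\cK.\label{tune}
\end{equation}
The operator $W(1+\mathcal GW)^{-1}$ is self-adjoint. So (\ref{tune}) consists of seven real equations in the real case, and of three otherwise. Their linearizations at $W=0$ are integrals of $W$ against the functions $\psi_k\psi_l$ and $\psi_kY_l$ in the real case. Otherwise the functions are
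\[
\psi_1^2+\psi_2^2,\qquad\psi_1Y_1+\psi_2Y_2,\qquad\psi_1Y_2-\psi_2Y_1.
\]
By Lemma \ref{leIND}, these $e$-periodic functions and $j$ are independent on $\Gamma$ for large $y_0$. The implicit function theorem, in a finite-dimensional space of smooth potentials, gives solutions $W=W_g=O(g)$ of (\ref{tune}) with $\int_\Gamma Wj\,dx=g$. By (\ref{tune}), each $\psi\in E_z$ gives a solution
\[
U_\psi=\psi+u_\psi,\qquad(L+W)U_\psi=0,\qquad WU_\psi\perp\cK,
\]
where $u_\psi=O(g)$ decays rapidly. Thus $(\psi,\psi)\in\Lambda_1$.

\emph{Step 2: the hypotheses.} Let $B=e^{-i\zeta t}Le^{i\zeta t}$ act on $z$-quasiperiodic functions, with $\zeta$ small. For suitable $\delta,c>0$, its spectrum avoids $(-2\delta,2c\zeta^2)$. Hence
\begin{equation}
|B-\mu|\ge c'(|B|+|\mu|)\qquad\text{for }-\delta\le\mu\le c\zeta^2.\label{Bmu}
\end{equation}
Choose a projection $u\mapsto\psi(u)$ onto $E_z$ given by integrals over $\Gamma$, and put $Ku=u_{\psi(u)}$. Then $K=O(g)$ and
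\[
(1+K)^*(B+W-\mu)(1+K)=B-\mu+\Theta(\zeta,\mu).
\]
The operator $\Theta$ is symmetric. In the norm $\|\jp y^2\Theta\jp y^2\|$ we have $\Theta(0,0)=O(g)$ and $\Theta(\zeta,\mu)-\Theta(0,0)=O(g(|\zeta|+|\mu|))$. By Step 1, $\Theta(0,0)$ annihilates $E_z$.

Let $\hat u(\xi)\in E_z$ be the Bloch coefficients of $u$ at small transversal distance $\xi$ from the points $\eta^j$, and let $u^\circ$ be the remaining part of $u$. Then
\[
\|u^\circ\|^2+\int(\zeta^2+\xi^2)|\hat u|^2d\xi\le C|B|[u].
\]
The corresponding Bloch waves differ from those at $\zeta=\xi=0$ by $O((|\zeta|+|\xi|)\jp y)$. With $\psi_u=\int\hat u\,d\xi\in E_z$, the Cauchy--Schwarz inequality gives
\[
\|\jp y^{-2}(u-\psi_u)\|^2+|\zeta|\,|\psi_u|^2\le C|B|[u].
\]
Since $\Theta(0,0)[u]=\Theta(0,0)[u-\psi_u]$, (\ref{Bmu}) yields $|\Theta(\zeta,\mu)[u]|\le C|g|\,|B-\mu|[u]$.

Suppose that $(B-\mu+\Theta)u=0$. Pairing with $\operatorname{sign}(B-\mu)u$ gives $(B-\mu)u=0$ for small $g$. Then $u=0$, also when $\zeta=\mu=0$, because a regular edge is not an eigenvalue of $B$. The potential $W$ does not change the essential spectrum of a fibre. So $B+W$ has no eigenvalues in $[-\delta,c\zeta^2]$, and no spectrum there except the point $0$ when $\zeta=0$. For the fibres outside a fixed neighbourhood of $Z_1$, the bound $W=O(g)$ keeps the spectrum away from $[-\delta,0]$. With (\ref{ess}), and after a small decrease of $\delta$, this proves (H1)--(H3).

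\emph{Step 3: the form $b_1$.} Suppose that $b_1[(\psi,\psi)]=0$ for all $\psi\in E_z$. By (\ref{bb}), $\beta$ vanishes on these pairs as well. By Lemma \ref{leWAVE}, the associated waves then have $d^+=d^-$. Take $\psi=\psi_1+i\psi_2$. We obtain a solution $tU_\psi+\chi_\psi+Y+U$ of the perturbed equation, with $Y\in\cK$ and $U$ bounded. Since $L\chi_\psi=2\partial_t\psi$,
\[
(L+W)U=2\partial_tu_\psi-W\chi_\psi-WY.
\]
The right-hand side decays rapidly, so $U$ approaches elements of $E_z$ as $y\to\pm\infty$, as in Section \ref{s31}. These carry no mean flux. Green's formula for $U$ and $U_\psi$, together with $WU_\psi\perp Y$, gives $(2\partial_tu_\psi-W\chi_\psi,U_\psi)=0$. But
\[
(2\partial_tu_\psi,\psi)=-(u_\psi,L\chi_\psi)=(WU_\psi,\chi_\psi).
\]
Hence
\[
0=\int_\Gamma W(\psi\overline{\chi_\psi}-\chi_\psi\overline\psi)\,dx+O(g^2)=-2ig+O(g^2),
\]
which is false for small $g\ne0$. Now (\ref{crit}) gives $\kappa>0$. $\blacksquare$

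\begin{remark}
{\rm The same effect occurs in acoustics. Let $\Phi>0$ be the periodic ground state of $\A^0$, with energy $\lambda_0<\lambda_*$. The substitution $u=\Phi v$ turns
\[
-\operatorname{div}(\Phi^2\nabla v)=(\lambda-\lambda_0)\varrho v,\qquad\varrho=\Phi^2\Big(1-\frac{\chi W_g}{\lambda_*-\lambda_0}\Big),
\]
into the equation of Theorem \ref{thEX}, with $W_g$ multiplied by $(\lambda-\lambda_0)/(\lambda_*-\lambda_0)$. This only adds a term $O(g\mu)$ to $\Theta$. So a weak change of the density in a half-strip can trap infinitely many modes.}
\end{remark}

\begin{remark}
{\rm If the coefficients are real, $\dim E=1$, $Q=1$ and (H1)--(H3) hold, then $\kappa=0$. To see this, normalize $a(\xi)=|\xi|^2$. Conjugating the solution $itU_0+U_1$ shows that $\overline{\Lambda_1}=\Lambda_1$ and $b_1[\overline p]=-b_1[p]$. So either $b_1=0$, or $\Lambda_1=\mathbb C^2$ and $b_1[p]=2b_0\im(p^+\overline{p^-})$. In the second case (H3) means $|b_0|<1$. For $\sigma\ne0$, minimizing (\ref{M}) with $p$ fixed gives a $2\times2$ matrix with positive trace and determinant $\sigma^2(1-b_0^2)>0$.}
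\end{remark}

\subsection{Three particles on a one-dimensional lattice}

Consider three particles on $\Z$, each with dispersion $-2\cos k$. Particles 1 and 2 do not interact. Neither of them may share a site with particle 3, and each has potential energy $-\gamma$ on the two sites adjacent to it. Let $\mathcal H(K)$ be the Hamiltonian at total quasimomentum $K$.

\begin{theorem}\label{thTHREE}
Let $0<K<\pi$ and $\gamma=2\cos(K/3)$. The essential spectrum of $\mathcal H(K)$ starts at $-3\gamma$, and the number of eigenvalues below $-3\gamma-\ep$ is
\[
\frac3{2\pi^2}\artanh\Big(\frac{\tan(K/3)}{\sqrt3}\Big)\,|\ln\ep|+O(1).
\]
\end{theorem}

\textbf{Proof.} Put $k=K/3$, and use the coordinates $\alpha=(x_1-x_3,x_2-x_3)\in\Z^2$. Let $H=\mathcal H(K)+3\gamma$, extended by $1$ on the excluded axes. This is a junction with four arms along the half-axes, and
\[
h(\eta)=3\gamma-2\cos\eta_1-2\cos\eta_2-2\cos(K-\eta_1-\eta_2).
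\]
Sections \ref{s23}--\ref{s43} use only the lattice operators. They apply here, with $\mathfrak h=\mathbb C$, once we check $H^q\ge0$ and the analogues of (H1)--(H3).

Take the arm $e=(1,0)$ and $\eta_1=k+\zeta$. Up to a gauge transformation, the fibre on each side of the axis is the Jacobi matrix
\[
3\gamma-2\cos\eta_1-J(T+T^*)-\gamma\,1_{\{1\}}\quad\text{in }\ell^2(\mathbb N),\qquad J=2\Big|\cos\frac{K-\eta_1}2\Big|,
\]
where $T$ is the shift. The operator $-J(T+T^*)-\gamma1_{\{1\}}$ has the band $[-2J,2J]$. For $J<\gamma$ it also has the eigenvalue $-\gamma-J^2/\gamma$, and for $J\ge\gamma$ it has no eigenvalues. So the fibre is bounded below by
\[
2\gamma-2\cos\eta_1-J^2/\gamma=2(\gamma-\gamma^{-1})(1-\cos\zeta).
\]
Here $\gamma>1$, and $J=\gamma$ at $\zeta=0$. The other arms give the same matrices. This proves $H^q\ge0$, (H2) and (H3). It also shows that $h\ge0$ vanishes only at $(k,k)$. There $a(\xi)=\gamma(\xi_1^2+\xi_1\xi_2+\xi_2^2)$, so the edge is regular.

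The standing waves are $e^{ik(\alpha_1+\alpha_2)}$ times an arbitrary constant on each side, so $\Lambda_q=\mathbb C^2$. The function $e^{ik(\alpha_1+\alpha_2)}(i\alpha_1+d^\pm\alpha_2)$ satisfies the equation for $\pm\alpha_2\ge2$. At $\alpha_2=\pm1$ it does so exactly when $\gamma d^\pm=-ie^{\pm ik}$. By (\ref{b}),
\[
b_q[p]=\sin k\,(|p^+|^2+|p^-|^2)
\]
for this arm. By symmetry the same holds for $e=(0,1)$. For the two opposite arms the sign is reversed.

We apply Remark \ref{reLIN}, with $\sqrt{\det(a_{kl})}=\sqrt3\cos k$, and put $b=\tan k/\sqrt3\in(0,1)$. The form (\ref{M}) splits into four forms
\[
\int_0^{\theta_0}(|f'|^2+\sigma^2|f|^2)\,d\theta+\sigma b\big(\pm|f(0)|^2\pm|f(\theta_0)|^2\big).
\]
In the second and fourth quadrants the two signs differ. The form then equals $\int(|f'\mp\sigma bf|^2+(1-b^2)\sigma^2|f|^2)\,d\theta\ge0$. In the first and third quadrants the signs agree and $\theta_0=2\pi/3$. Separating even and odd functions, we find exactly one negative eigenvalue when the boundary term is negative and $\tanh(\pi|\sigma|/3)<b$, and none otherwise. Thus $\int\nu\,d\sigma=(6/\pi)\artanh b$, and Theorem \ref{thMAIN} gives the formula. As the count is finite for $\ep>0$ and unbounded, the essential spectrum of $H$ starts at $0$. $\blacksquare$

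\begin{thebibliography}{99}

\bibitem{BBV} S. Barth, A. Bitter, S. Vugalter, The absence of the Efimov effect in systems of one- and two-dimensional particles, J. Math. Phys. 62 (2021); arXiv:2010.08452.

\bibitem{BS} M.Sh. Birman, T.A. Suslina, Homogenization of a multidimensional periodic elliptic operator in a neighborhood of the edge of an internal gap, J. Math. Sci. 136 (2006), 3682--3690.

\bibitem{BN} A.-S. Bonnet-Ben Dhia, S.A. Nazarov, Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies, Acoust. Phys. 59 (2013), 633--639.

\bibitem{BHPW} B.M. Brown, V. Hoang, M. Plum, I. Wood, Spectrum created by line defects in periodic structures, arXiv:1306.6256.

\bibitem{CDN} G. Cardone, T. Durante, S.A. Nazarov, The spectrum, radiation conditions and the Fredholm property for the Dirichlet Laplacian in a perforated plane with semi-infinite inclusions, J. Differential Equations 263 (2017); arXiv:1704.05810.

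\bibitem{CNT} G. Cardone, S.A. Nazarov, J. Taskinen, Spectra of open waveguides in periodic media, J. Funct. Anal. 269 (2015); arXiv:1509.01375.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Ef} V. Efimov, Energy levels arising from resonant two-body forces in a three-body system, Phys. Lett. B 33 (1970), 563--564.

\bibitem{Gr} D. Grieser, Spectra of graph neighborhoods and scattering, Proc. London Math. Soc. 97 (2008), 718--752.

\bibitem{HR} V. Hoang, M. Radosz, Absence of bound states for waveguides in 2D periodic structures, arXiv:1111.4578.

\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{MV} S. Molchanov, B. Vainberg, Scattering solutions in networks of thin fibers: small diameter asymptotics, Comm. Math. Phys. 273 (2007), 533--559.

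\bibitem{MDP} S. Moroz, J.P. D'Incao, D.S. Petrov, Generalized Efimov effect in one dimension, arXiv:1506.03856.

\bibitem{MA} M.\'E. Muminov, N.M. Aliev, Spectrum of the three-particle Schr\"odinger operator on a one-dimensional lattice, Theoret. and Math. Phys. 171 (2012), 754--768.

\bibitem{NP} S.A. Nazarov, B.A. Plamenevsky, Elliptic Problems in Domains with Piecewise Smooth Boundaries, de Gruyter, 1994.

\bibitem{Oh} S. Ohya, Discrete scale-invariant boson-fermion duality in one dimension, arXiv:2110.09723.

\bibitem{RR} A.P. Robertson, W. Robertson, Topological Vector Spaces, 2nd ed., Cambridge University Press, 1973.

\bibitem{So} A.V. Sobolev, The Efimov effect. Discrete spectrum asymptotics, Comm. Math. Phys. 156 (1993), 101--126.

\bibitem{Tan} S. Tan, Universal bound states of two particles in mixed dimensions or near a mirror, arXiv:1201.6014.

\bibitem{TY} Z. Tao, M. Yang, Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate, arXiv:2608.30189.

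\bibitem{Ya} D.R. Yafaev, On the theory of the discrete spectrum of the three-particle Schr\"odinger operator, Math. USSR-Sb. 23 (1974), 535--559.

\end{thebibliography}

\end{document}
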